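\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vt}{\vartheta}
\newcommand{\sgn}{\operatorname{sgn}}
\title{Elliptic Extensions of the Two-Colour BWM Lattice Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two-colour Birman-Wenzl-Murakami algebra gives trigonometric solutions of
the Yang-Baxter equation labelled by two of the types B, C and D. We construct,
in closed form, elliptic solutions in which heights and colours are coupled by
eight-vertex weights. Up to gauge, their limits include the two-colour
$R$-matrices of types (B,B), (C,C) and (D,D) of all ranks. The same formula
gives models with a free crossing parameter and models with finitely many
heights. We also prove Grimm's conjecture that all six trigonometric series are
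gauge equivalent to $R$-matrices of Bazhanov and Jimbo.
\end{abstract}

\section{Introduction}

Trigonometric solutions of the Yang-Baxter equation (YBE) typically describe
critical lattice models, and leaving criticality requires an elliptic
extension. The basic example is the passage from the six-vertex to the
eight-vertex model \cite{Baxter}.

A large class of trigonometric solutions comes from the two-colour
Birman-Wenzl-Murakami (BWM) algebra, which was Baxterized by Grimm and Warnaar
\cite{GWb}. Grimm \cite{G96} constructed its vertex representations and obtained
an $R$-matrix for each pair of types
$\mathrm G_1,\mathrm G_2\in\{\mathrm B,\mathrm C,\mathrm D\}$ and ranks $n_1,n_2$.
He expected these to be gauge transforms of the matrices of Bazhanov and Jimbo
\cite{Bazh,Jimbo}, and asked for the precise relation.

Elliptic face models are known for the ordinary and the dilute BWM algebra
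\cite{JMO,Kuniba,War,GWa}. Solutions of another kind, which mix vertex and face
variables, belong to automorphisms of affine Dynkin diagrams. They are known as
classical $r$-matrices \cite{ES} and through twists given by infinite products
\cite{JKOS,ESV}. Closed weights in arbitrary rank have, to our knowledge, been
published only for type A \cite{LOSZ,SZ}.

Here we give closed weights of this mixed kind for the two-colour models.
Theorem~1 proves the YBE on a class of graphs that contains $\Z^m$, Young's
lattice and finite parts of the latter. Theorem~2 identifies all the matrices of
Ref.~\cite{G96}. Theorem~3 recovers those with $\mathrm G_1=\mathrm G_2$ as limits
of the new models.

\section{The colour algebra}

Let $\Lambda=\Z+\tau\Z$. The Jacobi functions $\vt_1,\dots,\vt_4$ of modulus $\tau$
vanish at $\nu_1=0$, $\nu_2=\frac12$, $\nu_3=\frac{1+\tau}2$, $\nu_4=\frac\tau2$,
respectively. We use the real numbers
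$\hat z=\operatorname{Im}z/\operatorname{Im}\tau$ and
$\langle\ell,z\rangle=\ell\hat z-\hat\ell z$.

The colours $c=1,2$ label a basis of $\C^2$, and $\bar c=3-c$. The symmetric
matrices
\[
(w_1,w_2,w_3,w_4)=\sum_c\bigl(w_1E_{cc}\otimes E_{cc}
+w_2E_{cc}\otimes E_{\bar c\bar c}+w_3E_{\bar cc}\otimes E_{c\bar c}
+w_4E_{\bar cc}\otimes E_{\bar cc}\bigr)
\]
form a commutative algebra. It contains the permutation $P=(1,0,1,0)$. Let
$M\mapsto M^\circ$ exchange $w_2$ and $w_4$, and put $\chi=|11\rangle+|22\rangle$.
Then $1^\circ=\chi\chi^T$ and
\begin{equation}\label{rot}
M_{12}(\psi\otimes\chi)=M^\circ_{23}(\chi\otimes\psi),\qquad\psi\in\C^2 .
\end{equation}

For $\ell=m+n\tau\in\Lambda$, define $\sigma_\ell=(\sigma^z)^m(\sigma^x)^n$ in terms of
Pauli matrices. The matrix $\sigma_\ell\otimes\sigma_\ell$ lies in the algebra and
fixes $\chi$. Put $J_\ell=1\otimes\sigma_\ell$ and
$M^{[\ell]}=J_\ell^{-1}M(\sigma_\ell\otimes1)$. Explicitly,
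\begin{equation}\label{table}
\begin{array}{c|cc}
\ell&J_\ell MJ_\ell^{-1}&M^{[\ell]}\\\hline
1&(w_1,w_2,-w_3,-w_4)&(w_1,-w_2,w_3,-w_4)\\
\tau&(w_2,w_1,w_4,w_3)&(w_3,w_4,w_1,w_2)
\end{array}
\end{equation}
Conjugation by $\sigma_\ell\otimes1$ has the same effect as conjugation by $J_\ell$,
and $[\ell]$ commutes with $\circ$. The sign $\zeta_r=\sigma_{2\nu_r}^2$ is $-1$ for
$r=3$ and $+1$ otherwise. The table gives
\begin{equation}\label{sign}
(JPJ^{-1})^\circ=\zeta_r\,JPJ^{-1}\qquad\text{for }J=J_{2\nu_r}.
\end{equation}

With $H=\vt_1(\cdot|2\tau)$ and $\Theta=\vt_4(\cdot|2\tau)$, we write Baxter's
eight-vertex matrix as
\[
S(u,z)=e^{\pi iu\hat z}H'(0)\left(\frac{H(u+z)}{H(u)H(z)},
\frac{\Theta(u+z)}{H(u)\Theta(z)},\frac{\Theta(u+z)}{\Theta(u)H(z)},
\frac{H(u+z)}{\Theta(u)\Theta(z)}\right)
\]
and set $T=S^\circ$. The poles are simple and lie at $u\in\Lambda$ and $z\in\Lambda$.
We have $S\sim1/u$ at $u=0$, $S\sim P/z$ at $z=0$, and $S(-u,-z)=-S(u,z)$. The shift
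formulae for $H$ and $\Theta$ give
\begin{gather}
S(u+\ell,z)=e^{\pi i\langle\ell,z\rangle}S(u,z)^{[\ell]},\label{Su}\\
S(u,z+\ell)=J_\ell S(u,z)J_\ell^{-1},\qquad
T(u,z+\ell)=(\sigma_\ell\otimes\sigma_\ell)\,T(u,z).\label{Sz}
\end{gather}
Define $S_0$ by $S(u,y)=P/y+S_0(u)+O(y)$ for real $y\to0$. By (\ref{Su}),
\begin{equation}\label{S0}
S_0(u+\ell)=S_0(u)^{[\ell]}-\pi i\hat\ell P .
\end{equation}

We need two identities. The first is the standard relation
\begin{equation}\label{Sinv}
S(u,z)S(-u,z)=\wp(z)-\wp(u).
\end{equation}
Indeed, the left side is even in $u$. After adding $\wp(u)$ it is entire and
bounded by (\ref{Su}), and $S(z,z)S(-z,z)=0$ fixes the constant.

The second holds for any $\mu$. With $T_\pm(z)=T(\mu\pm u,z)$, it reads
\begin{equation}\label{four}
\frac12\sum_{r=1}^4\zeta_r\,T_-(y+\nu_r)T_+(x+\nu_r)
=S(-u,2y)T_+(x+y)+S(u,2x)T_-(x+y).
\end{equation}
To prove it, take $u,y$ generic. The difference of the two sides is
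$e^{\pi i(\mu+u)\hat x}F(x)$ with $F$ meromorphic, and it is multiplied by
$\sigma_\ell\otimes\sigma_\ell$ under $x\to x+\ell$. The poles at $x=\nu_r$ cancel by
(\ref{sign}) and (\ref{Sz}). Those at $x=-y$ cancel because $S$ is odd. So $F$ is
entire, with $F(x+2)=F(x)$ and $F(x+2\tau)=e^{-2\pi i(\mu+u)}F(x)$. All its Fourier
coefficients therefore vanish.

\section{Graphs of heights}

Fix $\gamma$ and a crossing parameter $\mu$ with $2\gamma,2\mu\notin\Lambda$. Put
\[
\rho(z)=\wp(\gamma)-\wp(z)
=\frac{\vt_1'(0)^2\,\vt_1(z+\gamma)\vt_1(z-\gamma)}{\vt_1(\gamma)^2\,\vt_1(z)^2},
\]
and choose square roots $s(z)$ of $\rho(z)$ with $s(z)=s(-z)=s(z+\ell)$. No
continuity is required.

Call a $\Lambda$-periodic function $\Phi$ a \emph{generating function} if
$e^{2\pi i\mu\hat z}\Phi(z)$ is meromorphic with only simple poles and
\begin{equation}\label{Phi}
\Phi(z)\Phi(-z)=\rho(2z).
\end{equation}
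Write $G(x)=\lim_{z\to x}(z-x)\Phi(z)$. By (\ref{Phi}), $G(\nu_r)=\pm\frac12$, and
$\Phi(-x)=0$ for every pole $x\notin\frac12\Lambda$. The use of such residues is
adapted from the seminormal forms of Brauer-type algebras \cite{Naz,AMR}.

Consider a graph whose vertices $a$, the heights, carry generating functions
$\Phi_a$. Each oriented edge $e$ has a reverse $\bar e$, a \emph{content} $x_e\in\C$
and a weight $g_e\neq0$. The graph is \emph{admissible} if the following hold.
\begin{itemize}
\item[(a)] There is one loop $e=\bar e$ at $a$ for each $r$ with
$G_a(\nu_r)=\zeta_r/2$. It has $x_e=\nu_r$ and $g_e^2=\zeta_r$.
\item[(b)] The contents of the other edges leaving $a$ represent, once each
modulo $\Lambda$, the poles of $\Phi_a$ outside $\frac12\Lambda$. For these edges,
$x_{\bar e}=-x_e$, $g_e^2=G_a(x_e)$ and $g_eg_{\bar e}=1$.
\item[(c)] If a path $(e,f)$ with $f\ne\bar e$ has contents $(x,y)$ and
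$s(y-x)\neq0$, there is a path $(f^*,e^*)$ with the same ends and contents $(y,x)$,
and $g_f\,s(y-x)=g_{f^*}s(y+x)$.
\end{itemize}
By (a) and (b),
\begin{equation}\label{distinct}
x_e\pm x_f\notin\Lambda\quad\text{for different edges $e,f$ leaving one vertex.}
\end{equation}
In particular, a path is determined by its origin and its contents modulo
$\Lambda$. We write $\sigma_e,J_e$ for $\sigma_\ell,J_\ell$ with $\ell=x_e+x_{\bar e}$. Then
$g_eg_{\bar e}=\sigma_e^2$ for all edges.

\paragraph{Infinite graphs.}
Take finitely many arrays of boxes, each with its own parameter $\xi$, of three
kinds: \emph{rows}, with boxes $j\in\Z$ of content $\xi+j\gamma$; \emph{columns},
with contents $\xi-j\gamma$; and \emph{quadrants}, with boxes $(i,j)$, $i,j\geq1$, of
content $\xi+(j-i)\gamma$. Let $1,\tau,\gamma$ and the $\xi$'s be rationally
independent.

A height consists of a segment $\{j\leq j_0\}$ in each row and column and a Young
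diagram in each quadrant. An edge adds a box, and then has its content, or
removes a box, and then has the opposite content. Let $K_a$ be the set of
contents of these edges at $a$. For arbitrary signs $\kappa,t_1,\dots,t_4$, define
\begin{equation}\label{example}
\Phi_a(z)=\kappa\,\frac{\vt_1'(0)}{\vt_1(\gamma)}
\prod_{r=1}^4e^{\pi it_r\gamma\hat z}\frac{\vt_r(z+t_r\gamma/2)}{\vt_r(z)}
\prod_{x\in K_a}m_x(z),
\end{equation}
where $m_x(z)=e^{4\pi ix\hat z}\vt_1(z+x)/\vt_1(z-x)$. By the duplication formula,
this is a generating function with
\begin{equation}\label{mu}
\mu=-2\sum_{x\in K_a}x-\frac\gamma2\sum_rt_r .
\end{equation}
Its poles outside $\frac12\Lambda$ are given by $K_a$. We assume $2\mu\notin\Lambda$.

Let an edge $a\to b$ add a box of content $x$. Then $x$ is replaced by $-x$. For
each of the contents $x\pm\gamma$, either an addable box appears or a removable box
ceases to be removable. Hence $\mu$ and the parity of $|K_a|$ do not depend on
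$a$, and
\begin{equation}\label{ratio}
\frac{\Phi_b(z)}{\Phi_a(z)}=\frac{m_{x+\gamma}(z)\,m_{x-\gamma}(z)}{m_x(z)^2}
=\frac{\rho(z+x)}{\rho(z-x)} .
\end{equation}
The value $G_a(\nu_r)=\pm\frac12$ is meromorphic in $\gamma$ and the $x$'s, hence
constant. Letting the $x$'s and then $\gamma$ tend to zero gives
\begin{equation}\label{loops}
G_a(\nu_1)=\tfrac12(-1)^{|K_a|}\kappa t_1,\qquad
G_a(\nu_r)=\tfrac12\kappa t_r\quad(r\neq1).
\end{equation}
We attach the loops prescribed by (a), with the same weights at every height.

It remains to choose the other $g_e$. By (\ref{ratio}),
$\Phi_a(z)\Phi_b(-z)=\rho(2z)\rho(z-x)/\rho(z+x)$. Since $\rho(2x)\neq0$, this gives
$G_a(x)G_b(-x)=1$. So we need only define $g_e$ for adding edges, and put
$g_{\bar e}=1/g_e$.

For a box of content $y$, fix a height $a_0$ to which it can be added, and a root
of $G_{a_0}(y)$. For the edge adding it to $a$, put
\[
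g_e=\sqrt{G_{a_0}(y)}\;\prod_{a\setminus a_0}\frac{s(y+x)}{s(y-x)}
\prod_{a_0\setminus a}\frac{s(y-x)}{s(y+x)},
\]
where $x$ runs over the contents of the boxes indicated. The box stays addable
on the way from $a_0$ down to $a\cap a_0$ and up to $a$. At each step, (\ref{ratio})
is therefore finite and non-zero at $z=y$. So are both $\rho(y\pm x)$, because
$2x,2y\notin\Lambda$. Thus $g_e$ is well defined, $g_e^2=G_a(y)$, and (b) holds.

Two consecutive steps on different boxes can be exchanged unless $y-x=\pm\gamma$,
where $s$ vanishes. The relation in (c) holds by construction if $f$ adds a box,
and follows by taking reciprocals if $f$ removes one. If $e$ or $f$ is a loop, it
holds because $s(y-x)=s(y+x)$. Hence these graphs are admissible. With $m$ rows,
the heights form $\Z^m$. With one quadrant they form Young's lattice, and
$\mu=-2\xi-\frac\gamma2\sum_rt_r$ is a free parameter.

\paragraph{Finite graphs.}
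Take one quadrant, integers $k,l\geq1$ with $l\neq k+\frac12(t_3+t_4)$, and
\[
\gamma=\frac1{2(k+l+1)},\qquad\xi=(k+\tfrac12)\gamma,\qquad t_1=-1,\quad t_2=1 .
\]
Then $2\mu\notin\Lambda$. Keep only the diagrams with at most $k$ rows and $l$
columns, but leave $K_a$ and (\ref{example}) unchanged. The addable and removable
boxes have distinct contents in $[\frac\gamma2,\frac12-\frac\gamma2]$. The two
forbidden boxes $(k+1,1)$ and $(1,l+1)$ give the end points of this interval, and
their poles are cancelled by $\vt_1(z-\gamma/2)\vt_2(z+\gamma/2)$. All allowed boxes
have $\rho(2x)\neq0,\infty$. The argument above therefore applies, and gives an
admissible graph with $\binom{k+l}k$ heights.

\section{Solvable elliptic models}

To each path of $N$ edges in an admissible graph we attach the colour space
$(\C^2)^{\otimes N}$. The face operator acts on paths of two edges by
\begin{align}
X(u)|e,f\rangle&=S(u,x_f-x_e)\,|e,f\rangle+s(x_f-x_e)\,P\,|f^*,e^*\rangle
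\qquad(f\neq\bar e),\label{X1}\\
X(u)|e,\bar e\rangle&=S(u,x_{\bar e}-x_e)\,|e,\bar e\rangle
+\sum_fg_eg_f\,J_f\,T(\mu-u,x_e+x_f)\,J_e^{-1}\,|f,\bar f\rangle .\label{X2}
\end{align}
The matrices act on the colours, and the sum runs over all edges with the same
origin as $e$. A term with $s=0$ is omitted. Equation (\ref{X1}) has the form of
the type A weights of Refs.~\cite{LOSZ,SZ}.

For a loop $e$ at $a$ with content $\nu_r$, two matrices in (\ref{X2}) are singular.
We replace them by
\begin{equation}\label{reg}
S(u,0):=S_0(u)+h_eP,\qquad S(u,\pm2\nu_r):=J_eS(u,0)J_e^{-1},\qquad T:=S^\circ,
\end{equation}
where $h_e$ is defined by
$\Phi_a(\nu_r+y)=\frac12\zeta_r\bigl(1/y+4h_e+O(y)\bigr)$ for real $y\to0$.
Let $X_j$ act on edges $j$ and $j+1$. Let $\cup_j$ insert
$\sum_fg_fJ_f\chi\,|f,\bar f\rangle$ at these positions, and let $\cap_j$ be its
transpose.

\begin{theorem}
On every admissible graph, the weights (\ref{X1})--(\ref{reg}) satisfy
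\begin{gather}
X_1(u)X_2(u+v)X_1(v)=X_2(v)X_1(u+v)X_2(u),\label{YBE}\\
X(u)X(-u)=\rho(u),\label{inv}\\
X_j(u)\,\cup_{j+1}=X_{j+1}(\mu-u)\,\cup_j .\label{cross}
\end{gather}
\end{theorem}

The proof occupies the rest of this section.

\paragraph{Poles and periodicity.}
The operator $X(u)$ is symmetric. Its poles are simple and lie in $\Lambda$ and
$\mu+\Lambda$. The residue of $X_j$ is $1$ at $u=0$ and $-\cup_j\cap_j$ at $u=\mu$. Let
$Y_j=Y_j(\ell)$ act as $e^{-\pi i\langle\ell,x\rangle}\sigma_\ell$ on the $j$th edge,
where $x$ is its content. These operators are unitary. We claim that $X_1$
commutes with $Y_1Y_2$ and
\begin{equation}\label{per}
X_1(u+\ell)=Y_2^{-1}X_1(u)Y_1=Y_1X_1(u)Y_2^{-1}.
\end{equation}
For (\ref{X1}) this is (\ref{Su}). For (\ref{X2}), use also that $[\ell]$ commutes
with $\circ$, and that $J_e^{-1}Y_2J_e=e^{\pi i\langle\ell,x_e\rangle}J_\ell$ on the path
$(e,\bar e)$. For a loop, (\ref{S0}) produces the extra terms $-\pi i\hat\ell P$ from
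$S$ and, by (\ref{sign}), $+\pi i\hat\ell P$ from $T$. These cancel.

\paragraph{Crossing symmetry.}
Apply both sides of (\ref{cross}) to an edge $e$ with colour vector $\psi$. With
$z=x_f-x_e$, the $S$-terms on the left are
\[
g_f\,\sigma_f^{(3)}S(u,z)_{12}(\psi\otimes\chi)\quad\text{on }(e,f,\bar f).
\]
They equal the $T$-terms on the right. Indeed, by (\ref{rot}) those are
\[
g_eg_{\bar e}g_f\,\sigma_f^{(3)}(\sigma_e^{-1})^{(1)}
S(u,z+x_e+x_{\bar e})_{12}\,(\sigma_e^{-1})^{(1)}(\psi\otimes\chi),
\]
and we can use (\ref{Sz}) and $g_eg_{\bar e}=\sigma_e^2$. Next, since
$g_eg_{\bar e}(\sigma_e^{-1}\otimes\sigma_e)\chi=\chi$, the $T$-terms on the left are
\[
g_f\,\sigma_f^{(2)}T(\mu-u,x_e+x_f)_{12}(\psi\otimes\chi)
=g_f\,S(\mu-u,x_e-x_{\bar f})_{23}(J_f\chi\otimes\psi)
\]
on $(f,\bar f,e)$. These are the $S$-terms on the right. Both calculations remain
valid for (\ref{reg}).

Finally, the $P$-terms on a path $(f^*,e^*,\bar f)$ have the same colour vector on
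the two sides. Their coefficients are $g_fs(x_f-x_e)$ and $g_{f^*}s(x_f+x_e)$.
Condition (c), applied to $(e,f)$ and to $(\overline{f^*},e)$, shows that each
occurs exactly when the other does, and that they are equal.

\paragraph{Inversion relation.}
For (\ref{X1}), Eq.~(\ref{inv}) follows from (\ref{Sinv}), $s^2=\rho$ and the oddness
of $S$. For (\ref{X2}), conjugation by the $J_e$ turns $X$ into the matrix
\[
W_{fe}(u)=\delta_{ef}\,S(u,-2x_e)+g_eg_f\,T_-(x_e+x_f),
\]
whose entries commute. We show that $W(u)W(-u)=\rho(u)$ for any single generating
function $\Phi$.

Suppose first that there are no loops, so that $G(\nu_r)=-\zeta_r/2$ for all $r$. Put
$x=x_e$ and $y=x_f$. By (\ref{Sz}),
\[
F(z)=\Phi(z)\,T_-(y+z)\,T_+(x+z)
\]
is a meromorphic elliptic function. The $(f,e)$ entry of $W(u)W(-u)$ is
$\delta_{ef}(\wp(2x)-\wp(u))$ plus $g_eg_f$ times
\[
-S(-u,2y)T_+(x+y)-S(u,2x)T_-(x+y)
+\sum_{z\notin\frac12\Lambda}G(z)\,T_-(y+z)T_+(x+z),
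\]
the sum running over poles of $\Phi$ modulo $\Lambda$. By (\ref{four}), this expression
is the sum of the residues of $F$ at all poles of $\Phi$.

Recall that $\Phi(-x)=\Phi(-y)=0$. If $e\neq f$, then $F$ has no other poles, and the
sum vanishes. If $e=f$, there is a further residue at $z=-x$, equal to
$-\rho(2x)/G(x)$ by (\ref{Phi}). The entry is then
$\wp(2x)-\wp(u)+\rho(2x)=\rho(u)$.

Loops are obtained as a limit. For small real $\epsilon$, multiply $\Phi(z)$ by
$m_\epsilon(z-\nu_r)$ for each loop. The result is a generating function whose
parameter $\mu_\epsilon$ tends to $\mu$. Now $m_\epsilon(0)=-1$, and $m_\epsilon=1$ at the
other half-periods. So the new function has no loops, and each former loop has
become a pole at $\nu_r+\epsilon$. The factors of the other loops are
$1+O(\epsilon^2)$ there, whence
\[
G(\nu_r+\epsilon)=\zeta_r\bigl(1+4h_e\epsilon+O(\epsilon^2)\bigr).
\]
In the diagonal entry
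$S(u,-2\nu_r-2\epsilon)+G(\nu_r+\epsilon)\,T(\mu_\epsilon-u,2\nu_r+2\epsilon)$, the poles
in $\epsilon$ cancel by (\ref{sign}). The limit is
\[
J_eS_0(u)J_e^{-1}+\zeta_r\bigl(J_eS_0(\mu-u)J_e^{-1}\bigr)^\circ+2h_eJ_ePJ_e^{-1},
\]
which is the value given by (\ref{reg}). All other entries are continuous at
$\epsilon=0$ if the roots $g$ are chosen continuously. This proves (\ref{inv}).

\paragraph{Yang-Baxter equation.}
Let $L(u,v)$ and $L'(u,v)$ be the left and right sides of (\ref{YBE}), and put
$C=L-L'$. As in Ref.~\cite{JMO}, we first use inversion and crossing to control
$C$ as a function of $u$. For generic $v$, its possible poles are simple and lie
at $u=0,-v,\mu-v,\mu$ modulo $\Lambda$.

The residues of $L$ and $L'$ agree trivially at $u=0$, by (\ref{inv}) at $u=-v$, and
by (\ref{cross}) and its transpose at $u=\mu-v$. At $u=\mu$, Eqs.~(\ref{cross}) and
(\ref{inv}) give
\begin{equation}\label{res}
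\operatorname{Res}L=\operatorname{Res}L'=-\rho(v)\,\cup_1\cap_2 .
\end{equation}
By (\ref{per}), $C(u+\ell,v)=Y_1C(u,v)Y_3^{-1}$. Hence $C$ is entire and bounded in
$u$. Since $C(u,v)^T=C(v,u)$, it is a constant symmetric operator. Transposition
and commutation with $Y_1Y_2Y_3$ now give
\[
Y_jC=CY_{4-j},\qquad j=1,2,3 .
\]

Suppose that $C$ has a non-zero block from a path $(e_1,e_2,e_3)$, with contents
$(x_1,x_2,x_3)$, to a path $(f_1,f_2,f_3)$. Taking $\ell\in2\Lambda$ shows that the
latter has contents $(x_3,x_2,x_1)$ modulo $\Lambda$. The kernel of the block is
invariant under all $\sigma_\ell^{(j)}$, so the block is invertible. We reach a
contradiction in three steps.

First, (\ref{inv}) gives $L(u,v)L(-v,-u)=L'(u,v)L'(-v,-u)$, and therefore
\[
L(u,v)\,C+C\,L'(-v,-u)=0 .
\]
Because $2\mu\notin\Lambda$, the second term is regular at $u=\mu$. As $\cup_1$ is
injective, (\ref{res}) gives $\cap_2C=0$. The residue at $v=\mu$ gives $\cap_1C=0$ in
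the same way. A cap does not annihilate an invertible block, so
$f_2\neq\bar f_1$ and $f_3\ne\bar f_2$. Since $C$ is symmetric, also $e_2\neq\bar e_1$
and $e_3\neq\bar e_2$.

Second, two applications of (\ref{cross}) give
\[
L(u,v)_{123}\,\cup_3=L'(v,\mu-u-v)_{234}\,\cup_1,
\]
and the same with $L$ and $L'$ exchanged. Thus $C_{123}\cup_3=-C_{234}\cup_1$, and the
block from $(\bar f_1,e_1,e_2)$ to $(f_2,f_3,\bar e_3)$ is also non-zero. The first
step, applied to that block, gives $f_1\neq e_1$.

Third, (\ref{distinct}) now shows that $x_i\pm x_j\notin\Lambda$ for all $i\neq j$. Only
(\ref{X1}) can then contribute to our block, and reversing the contents requires
three $P$-terms. Both $L$ and $L'$ give
\[
s(x_2-x_1)\,s(x_3-x_1)\,s(x_3-x_2)\,P_{13}.
\]
The block vanishes after all. Hence $C=0$, and Theorem~1 is proved.

\section{Solvable vertex models}

We now recall the matrices of Ref.~\cite{G96}. Put $q=e^{\pi i\gamma}$, and
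$(\kappa_c,\delta_c)=(1,0)$, $(-1,1)$, $(1,-1)$ for $\mathrm G_c=\mathrm B$, C, D. The
twists are $\omega_c=\kappa_cq^{2n_c+\delta_c}$, and $e^{-2\pi i\mu}=\omega_1\omega_2$.

Colour $c$ has states $\alpha=\pm1,\dots,\pm n_c$, and also $0$ in type B, with
conjugates $\alpha'=-\alpha$. For $j>0$, put $g_{-j}=q^{j+(\delta_c-1)/2}$,
$g_j=\kappa_c/g_{-j}$ and $g_0=1$. Let
\[
e_{\alpha\beta}=(g_\beta/g_\alpha)\,E_{\alpha'\beta}\otimes E_{\alpha\beta'} .
\]
The generators $p^{(c,c')}$, $e^{(c,c')}$ and $b^{(c,\bar c)}$ are the sums of
$E_{\alpha\alpha}\otimes E_{\beta\beta}$, $e_{\alpha\beta}$ and
$E_{\beta\alpha}\otimes E_{\alpha\beta}$ over states $\alpha,\beta$ of the colours
indicated. Within one colour,\footnote{The third sum in $b^-$ is printed with
the opposite sign in Ref.~\cite{G96}. Our sign agrees with the inverse braid
given in Ref.~\cite{G94}.}
\[
b^{\pm(c,c)}=\sum_{\alpha,\beta}q^{\pm(\delta_{\alpha\beta'}-\delta_{\alpha\beta})}
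E_{\alpha\beta}\otimes E_{\beta\alpha}\mp(q-q^{-1})\sum_{\pm(\beta-\alpha)>0}
(E_{\alpha\alpha}\otimes E_{\beta\beta}-e_{\beta\alpha}).
\]
In the $R$-matrix of Ref.~\cite{G96}, put $\lambda=-\pi\gamma$ and $\eta\lambda=\pi\mu$,
and replace $u$ by $\pi u$. Multiply by $\sin\pi\mu/(\sin\pi u\sin\pi w)$, where
$w=\mu-u$, and use $b^+-b^-=(q-q^{-1})(e-p)$. The result is
\begin{multline}\label{R}
\check R(u)=\sum_c\Bigl\{\cot\pi u\;p^{(c,c)}+\cot\pi w\;e^{(c,c)}
+\frac{b^{+(c,c)}+b^{-(c,c)}}{2\sin\pi\gamma}\\
+\frac{p^{(c,\bar c)}}{\sin\pi u}+\frac{e^{(c,\bar c)}}{\sin\pi w}
-\frac{b^{(c,\bar c)}}{\sin\pi\gamma}\Bigr\}.
\end{multline}

By gauge transformations we mean constant changes of basis, the sign change
$b^{(c,\bar c)}\to-b^{(c,\bar c)}$ (a symmetry of the algebra, cf.\ \cite{G94}), and
\begin{equation}\label{gauge}
\check R(u)\to(1\otimes e^{\pi iuh})\,\check R(u)\,(e^{-\pi iuh}\otimes1)
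\end{equation}
for diagonal $h$ with $h_{\alpha'}=-h_\alpha$. Transformations (\ref{gauge}) were used
in Ref.~\cite{NR} to exhibit products of two quantum groups as symmetries of open
chains. For the dilute cases of the next result, see Refs.~\cite{G94,War,GWa}.

\begin{theorem}
Let $n=n_1+n_2$. Up to normalization, (\ref{R}) is gauge equivalent to the
Bazhanov--Jimbo $R$-matrix of the following type:
\[
\begin{array}{c|cccccc}
\{\mathrm G_1,\mathrm G_2\}&\mathrm{B,D}&\mathrm{C,C}&\mathrm{D,D}&\mathrm{B,C}
&\mathrm{D,C}&\mathrm{B,B}\\\hline
\rule{0pt}{2.8ex}\text{type}&\mathrm B^{(1)}_n&\mathrm C^{(1)}_n&\mathrm D^{(1)}_n
&\mathrm A^{(2)}_{2n}&\mathrm A^{(2)}_{2n-1}&\mathrm D^{(2)}_{n+1}
\end{array}
\]
\end{theorem}

For the proof we introduce a normal form. Its states are $\pm1,\dots,\pm n$, a
self-conjugate state $0$ if $\mathrm G_1=\mathrm B$, and a self-conjugate state $n+1$
if $\mathrm G_2=\mathrm B$. Choose real \emph{positions} $\theta_{-j}=-\theta_j$, with
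$\theta_0=0$ and $\theta_{n+1}=1$, and numbers $g_\alpha\neq0$ with
\begin{equation}\label{g}
g_j/g_{-j}=\kappa_1\,q^{1-\delta_1-2j}\,e^{-2\pi i\mu\theta_j},\qquad1\leq j\leq n .
\end{equation}
With $e_{\alpha\beta}$ defined as before, put
\[
R_\theta(u)=\sum_{\alpha,\beta}\bigl(f_{\alpha\beta}(u)E_{\alpha\alpha}\otimes E_{\beta\beta}
+f_{\alpha\beta}(w)\,e_{\alpha\beta}\bigr)
+\frac1{\sin\pi\gamma}\sum_{\beta\neq\alpha,\alpha'}E_{\alpha\beta}\otimes E_{\beta\alpha},
\]
where
\[
f_{\alpha\beta}(u)=\begin{cases}
e^{\pi iu(\theta_\beta-\theta_\alpha-\sgn(\beta-\alpha))}/\sin\pi u&\alpha\neq\beta,\\
\cot\pi u+\cot\pi\gamma&\alpha=\beta\neq\alpha',\\
\cot\pi u+1/(2\sin\pi\gamma)&\alpha=\beta=\alpha'.
\end{cases}
\]
Different solutions of (\ref{g}) are related by a diagonal change of basis. The
transformation (\ref{gauge}) replaces $\theta_\alpha$ by $\theta_\alpha+h_\alpha$ and
$g_\alpha$ by $g_\alpha e^{-\pi i\mu h_\alpha}$. So all $R_\theta$ are gauge equivalent.

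In (\ref{R}), rename the states $-j,0,j$ of colour 2 as $n+1-j$, $n+1$, $j-n-1$, and
change the sign of $b^{(c,\bar c)}$. Inserting the generators and using
$\cot\pi u\pm i=e^{\pm\pi iu}/\sin\pi u$, we obtain $R_\theta$ with $\theta_j=0$ for
$1\le j\leq n_1$ and $\theta_j=1$ for $j>n_1$. Condition (\ref{g}) is immediate for
colour 1. For colour 2 it is the identity
\[
\kappa_2\,q^{2j-1+\delta_2}=\kappa_1\,q^{1-\delta_1-2(n+1-j)}\,\omega_1\omega_2 .
\]

Thus ranks $(n_1,n_2)$ and $(n,0)$ give equivalent matrices, and the latter are
known \cite[Secs.~2 and 4]{G94}. If $\mathrm G_2=\mathrm D$ or C, colour 2 is absent.
Then (\ref{R}) is the ordinary BWM Baxterization with $e^{-2\pi i\mu}=\omega_1/q$ or
$-\omega_1q$. For the first five pairs of the table, in the order written, this is
Jimbo's matrix of the stated type, with his parameters $k=q$ and
$\xi=\omega_1\omega_2$. For (B,B) it is the dilute $\mathrm B_n$ matrix, which a constant
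change of basis turns into that of $\mathrm D^{(2)}_{n+1}$. As (\ref{R}) is symmetric
in the colours, Theorem~2 follows.

\paragraph{The trigonometric limit.}
Let $\mathrm G_1=\mathrm G_2$, with constants $(\kappa,\delta)$, and let $n\geq2$. Take
the graph with $m=\lfloor n/2\rfloor$ rows and this $\kappa$. Put
\[
(t_1,t_2)=(1,-1),\ (1,1),\ (-1,-1)\quad\text{for B, C, D},
\]
and $(t_3,t_4)=(\kappa,-\kappa)$ for even $n$, $(t_3,t_4)=(1,1)$ for odd $n$. By
(\ref{mu}), $\mu=-(n+\delta)\gamma$, so $e^{-2\pi i\mu}=\omega_1\omega_2$. By
(\ref{loops}), there is a loop $\nu_1$ in type B. For odd $n$ there is also a loop
$\nu_4$ if $\kappa=1$, or $\nu_3$ if $\kappa=-1$. There are no others.

\begin{theorem}
Let $\tau\to i\infty$ with $\xi_j=\theta_j\tau+O(1)$, where
$0<\theta_1<\dots<\theta_m<\frac12$. With suitable signs of the square roots,
$X(u)/\pi$ tends to a height-independent matrix that is gauge equivalent to
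(\ref{R}) for all $n_1+n_2=n$.
\end{theorem}

We show that the limit is $R_\theta$. A state is an edge together with a colour.
Give it the position $\lim\hat x_e$ for colour 1 and $\lim\hat x_e+1$ for colour 2,
reduced modulo 2 to $(-1,1]$. Number the states in the order of their positions.
Thus $\theta_{n+1-j}=1-\theta_j$, and $\theta_{m+1}=\frac12$ for odd $n$. The number
$\theta_\beta-\theta_\alpha-\sgn(\beta-\alpha)$ in $f_{\alpha\beta}$ is then the
representative of $\theta_\beta-\theta_\alpha+1$ modulo 2 in $(-1,1)$.

If $\hat z\to t$ with $0<|t|<1$, the product formulae for the theta functions give
\[
\frac{S(u,z)}\pi\to\frac{(e^{\pi iu(t-\sgn t)},\,e^{\pi iut},\,0,\,0)}{\sin\pi u},
\qquad\frac{s(z)}\pi\to\frac1{\sin\pi\gamma},
\]
where we have chosen the sign of $s$. Apart from (\ref{reg}), the only other
argument of $S$ or $T$ that occurs is $z=\gamma$, with
\[
\frac{S(u,\gamma)}\pi\to\Bigl(\cot\pi u+\cot\pi\gamma,\ \frac1{\sin\pi u},\
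\frac1{\sin\pi\gamma},\ 0\Bigr).
\]
These are the corresponding entries of $R_\theta$ if we take $g_\alpha=\lim g_e$. For
colour 1 on the loop $\nu_3$, the matrix $J_e$ supplies an extra minus sign.

We must check (\ref{g}). Let $x_j$ and $x_{-j}=\gamma-x_j$ be the contents of the two
edges in row $j$. For $j>0$, (\ref{example}) gives
\[
G_a(x_j)=\kappa e^{-2\pi i\mu\hat x_j}\prod_r\frac{\vt_r(x_j+t_r\gamma/2)}{\vt_r(x_j)}
\prod_{k\neq j}\frac{\vt_1(x_j-x_k+\gamma)}{\vt_1(x_j-x_k)}
\to\kappa\,q^{1-\delta-2j}e^{-2\pi i\mu\theta_j}.
\]
Choose the roots to have the same limit throughout each row. Then
$g_\alpha g_{\alpha'}=1$, and we have obtained (\ref{g}) for $j\leq m$. Both sides of
(\ref{g}) are inverted by $j\to n+1-j$. For odd $n$, both equal $\kappa$ at $j=m+1$.

It remains to treat the paths $(e,e)$ on a loop. We have
$S_0(u)/\pi\to(\cot\pi u,1/\sin\pi u,0,0)$. Logarithmic differentiation of
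(\ref{example}) gives $4h_e/\pi\to\cot\frac{\pi\gamma}2\pm\tan\frac{\pi\gamma}2$, with
the upper sign for $\nu_1$ and the lower for $\nu_3,\nu_4$. By (\ref{table}), the
diagonal blocks of $X/\pi$ tend to
\begin{align*}
\nu_1:\quad&\Bigl(\cot\pi u+\cot\pi w+\frac1{\sin\pi\gamma},\ \frac1{\sin\pi u},\
\frac1{\sin\pi\gamma},\ \frac1{\sin\pi w}\Bigr),\\
\nu_3,\nu_4:\quad&\Bigl(\cot\pi u+\cot\pi\gamma,\
\frac1{\sin\pi u}+\frac\kappa{\sin\pi w},\ \cot\pi w+\cot\pi\gamma,\ 0\Bigr).
\end{align*}
These are the blocks of $R_\theta$ on the states $\{0,n+1\}$ and $\{\pm(m+1)\}$,
respectively. This proves Theorem~3.

\section{Concluding remarks}

All two-colour vertex models of Ref.~\cite{G96} belong to the Bazhanov--Jimbo
list. Those with $\mathrm G_1=\mathrm G_2$ are, up to gauge, limits of the elliptic
models (\ref{X1})--(\ref{reg}). The operators $Y(1)$ and $Y(\tau)$ that govern the
periodicity of these models anticommute, as in the eight-vertex model. In the
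face models of Refs.~\cite{JMO,Kuniba,War,GWa}, the corresponding operators are
diagonal.

For $\mathrm G_1=\mathrm G_2$, the affine Dynkin diagram in Theorem~2 has a reflection
exchanging its two ends. We expect our models on $\Z^m$ to represent the twists
of Refs.~\cite{JKOS,ESV} for this reflection, but we have neither proved nor used
this. For $\mathrm G_1\neq\mathrm G_2$ there is no such reflection, and we make no
claim of an elliptic extension. The physical regimes and order parameters of the
finite models remain to be determined.

\end{document}
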